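\documentclass[12pt]{article}
\usepackage[vmargin=1.18in,hmargin=1.1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\alt}{\bar{\mathcal L}}
\newcommand{\Pcrt}{\Pi^{\textnormal{CRT}}}
\newcommand{\bX}{\bm X}
\newcommand{\bY}{\bm Y}
\newcommand{\bZ}{\bm Z}
\newcommand{\bW}{\bm W}
\newcommand{\bw}{\bm w}
\newcommand{\bx}{\bm x}

\begin{document}

\title{On the price of conditioning in model-X \\ conditional independence testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
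Katsevich and Ramdas proved that the conditional randomization test (CRT) based on the likelihood is most powerful against a point alternative among model-X tests that are valid conditionally on the response and covariates. They asked whether it is most powerful among all valid tests. We show that it is not, determine exactly when it is, and quantify the loss. The CRT is optimal at a given level if and only if its critical value is proportional to the density of a mixture of i.i.d.\ laws. With at least two observations, it is optimal at all levels if and only if the likelihood ratio of one observation is independent of the response and covariates. In the Gaussian linear model it is suboptimal at every level below $1/2$. On the other hand, the power lost never exceeds $1/4$, and this constant is best possible. If $\eta$ measures the largest Hellinger distance contributed by one observation, the worst-case loss at level $\alpha\le1/2$ is of exact order $\min\{1,\eta\sqrt{\log(1/\alpha)}\}$. The upper bounds hold for every sample size and dimension, without regularity conditions.
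\end{abstract}

\section{Introduction}

\subsection{Model-X testing and two notions of validity}

We observe $n$ i.i.d.\ copies $(X_i,Y_i,Z_i)$ of a predictor $\bX$, a response $\bY$ and covariates $\bZ$, each with values in a Euclidean space. The null hypothesis is that $\bX$ and $\bY$ are independent given $\bZ$. In the model-X (MX) framework of Cand\`es et al.\ \cite{CFJL}, the law $f^*(\cdot\mid\bZ)$ of $\bX$ given $\bZ$ is known, and nothing else is assumed.

Write $\bW\equiv(\bY,\bZ)\in\mathcal W$, and let $K_{\bw}\equiv f^*(\cdot\mid\bm z)$ for $\bw=(\bm y,\bm z)$. The null laws are then $Q(d\bw)K_{\bw}(d\bx)$, where $Q$ is an arbitrary law on $\mathcal W$. Given $W=w\in\mathcal W^n$, the vector $X$ has the same distribution $P^0_w\equiv K_{w_1}\otimes\dots\otimes K_{w_n}$ under every null. A test $\phi(X,W)\in[0,1]$ therefore has a \emph{level function}
\[
\psi(w)\equiv\E^0_w[\phi(X,w)].
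\]
Fix $\alpha\in(0,1)$. The test is \emph{conditionally valid} if $\psi\le\alpha$. It is \emph{marginally valid}, or simply \emph{valid}, if
\begin{equation}\label{eq:valid}
\int\psi\,dQ^n\le\alpha\qquad\text{for every law $Q$ on }\mathcal W .
\end{equation}
Only \eqref{eq:valid} is needed for Type-I error control. We also call a measurable $\psi:\mathcal W^n\to[0,1]$ valid when it satisfies \eqref{eq:valid}.

\subsection{The likelihood CRT and open questions}

Let $\alt$ be an alternative that obeys the MX assumption and under which $\bY$ has conditional density $\bar f(\bm y\mid\bx,\bm z)$. Let $\nu$ be the law of $\bW$ under $\alt$, and put
\[
\ell(\bx,\bw)\equiv\frac{\bar f(\bm y\mid\bx,\bm z)}{\int\bar f(\bm y\mid\bx',\bm z)K_{\bw}(d\bx')},\qquad L\equiv\prod_{i=1}^n\ell(X_i,W_i).
\]
We set $\ell=1$ on the $\nu$-null set where the denominator is $0$ or $\infty$. Under $\alt$, the law of $X$ given $W=w$ is $P^1_w\equiv L\cdot P^0_w$. The \emph{likelihood CRT} is the Neyman--Pearson test of $P^0_w$ against $P^1_w$, randomized to have size exactly $\alpha$ for every $w$. Katsevich and Ramdas \cite{KR} proved the following.

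\begin{quote}
\textbf{Theorem 1 of \cite{KR}.} \emph{No conditionally valid test has more power against $\alt$ than the likelihood CRT.}
\end{quote}

They left open whether the same is true of marginally valid tests. Let $\Pcrt_n$ be the power of the likelihood CRT against $\alt$, and let $\Pi^*_n$ be the supremum of the power over valid tests. We call
\[
\Delta_n\equiv\Pi^*_n-\Pcrt_n\ge0
\]
the \emph{price of conditioning}. This paper takes up two questions.
\begin{enumerate}
\item[Q1.] For which alternatives and levels is $\Delta_n=0$?
\item[Q2.] How large can $\Delta_n$ be, and what makes it small?
\end{enumerate}
Later work has compared model-X procedures with all valid competitors asymptotically \cite{NCDK}, or with expected log-evidence in place of power \cite{GHL}. We know of no earlier finite-sample answer to either question.

\subsection{Our contributions}

\paragraph{A1: The likelihood CRT is most powerful only in exceptional cases.}
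We give a necessary and sufficient condition for $\Delta_n=0$ at a given level (Theorem~\ref{thm:criterion}). For $n\ge2$, it holds at all levels exactly when $\ell(\bX,\bW)$ is independent of $\bW$ (Theorem~\ref{thm:all-levels}). It fails in the Gaussian linear model for all $n\ge2$ and $\alpha<1/2$ (Corollary~\ref{cor:gaussian}). The question of \cite{KR} thus has a negative answer.

\paragraph{A2: The price of conditioning obeys sharp universal bounds.}
For every $n$, $\alpha$, $f^*$ and $\alt$,
\begin{equation}\label{eq:main}
0\le\Delta_n\le\min\Big\{\frac14,\ 35\,\eta\sqrt{2+\log(1/\alpha)}\Big\}.
\end{equation}
Here $\eta^2$ is the expected maximum, over the sample, of the squared Hellinger distance between the null and alternative laws of $X_i$ given $W_i$. The constant $1/4$ cannot be lowered (Theorem~\ref{thm:quarter}), and the dependence on $\eta$ and $\alpha$ is optimal up to an absolute factor (Theorem~\ref{thm:hellinger}). This extends the theorem of \cite{KR} to all valid tests, with an error term of the best possible order.

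\paragraph{Notation.}
As in \cite{KR}, boldface marks a single observation and regular font marks the sample. Expectations under $P^0_w$ and $P^1_w$ are $\E^0_w$ and $\E^1_w$. An unadorned $\E$ or $\PP$ refers to $\alt$ unless stated otherwise. We write $\Phi$ for the standard normal distribution function.

\section{When is the likelihood CRT most powerful?}\label{sec:when}

We first reduce the search for an optimal test to the choice of a level function, which yields a criterion for $\Delta_n=0$ (Section~\ref{sec:reduction}). We then show how restrictive that criterion is (Section~\ref{sec:exceptional}). The proofs are in Appendix~\ref{app:when}.

\subsection{CRTs with a data-dependent level}\label{sec:reduction}

For $u\in[0,1]$ and $c\ge0$, define
\[
R_w(u)\equiv\max\{\E^1_w\phi:\E^0_w\phi\le u\},\qquad F_w(c)\equiv\alpha c+\E^0_w(L-c)_+ .
\]
We use the following standard consequences of the Neyman--Pearson lemma. The function $R_w$ is concave, continuous and nondecreasing, with $R_w(0)=0$. Moreover,
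\begin{equation}\label{eq:conjugate}
F_w(c)=\max_{u\in[0,1]}\{R_w(u)+c(\alpha-u)\},\qquad R_w(\alpha)=\min_{c\ge0}F_w(c).
\end{equation}
The maximum is attained at $u=P^0_w(L>c)$. The minimum is attained exactly on the interval of \emph{critical values} of the CRT,
\[
C_w(\alpha)\equiv\{c\ge0:P^0_w(L>c)\le\alpha\le P^0_w(L\ge c)\}\subseteq[0,1/\alpha].
\]

A test with level function $\psi$ has power at most $\E R_W(\psi(W))$. The likelihood CRT run at level $\psi(W)$ attains this bound and has the same level function. Hence
\begin{equation}\label{eq:primal}
\Pi^*_n=\sup_{\psi\text{ valid}}\E R_W(\psi(W)),\qquad\Pcrt_n=\E R_W(\alpha).
\end{equation}
Let $\mathcal M$ be the convex cone generated by the functions $w\mapsto\prod_iq(w_i)$, where $q$ is a bounded probability density with respect to $\nu$.

\begin{theorem}\label{thm:criterion}
\textnormal{(a)} The supremum in \eqref{eq:primal} is attained, and $\Pi^*_n=\inf_{M\in\mathcal M}\E F_W(M(W))$.

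\noindent\textnormal{(b)} We have $\Delta_n=0$ if and only if there are a measurable choice of critical values $c(w)\in C_w(\alpha)$ and a finite measure $\pi$ on the laws on $\mathcal W$ such that
\begin{equation}\label{eq:mixture}
c(w)\,\nu^n(dw)=\int Q^n(dw)\,\pi(dQ).
\end{equation}
\end{theorem}

A most powerful valid test is therefore still a likelihood CRT, but its level may depend on $(Y,Z)$. The critical value $c(w)$ is the rate at which level is converted into power at $w$. Condition \eqref{eq:mixture} says that no reallocation of level permitted by \eqref{eq:valid} is profitable. By Lemma~\ref{lem:lifting}, $\Pi^*_n$ is unchanged if \eqref{eq:valid} is imposed only for $Q\ll\nu$. So it does not matter whether null laws are required to have densities.

\subsection{Optimality is exceptional}\label{sec:exceptional}

For $n=1$ the two notions of validity coincide, since $Q$ may be a point mass. With two or more observations the situation is different.

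\begin{theorem}\label{thm:all-levels}
Let $n\ge2$. If $\ell(\bX,\bW)$ is independent of $\bW$ under $\alt$, then $\Delta_n=0$ at every level. Otherwise $\Delta_n>0$ for a set of levels of positive Lebesgue measure.
\end{theorem}

Independence holds, for instance, when $\bX$ is a uniform sign independent of $\bZ$, and $\bY$ is $\bX$ flipped with a fixed probability. In such cases the critical value does not depend on the data. In the standard regression model, the CRT is suboptimal at every level used in practice.

\begin{corollary}\label{cor:gaussian}
Let $\bX\mid\bZ\sim N(\mu(\bZ),\Sigma)$ and $\bY\mid\bX,\bZ\sim N(\bX^T\beta+g(\bZ),\sigma^2)$, with $\sigma>0$ and $\beta^T\Sigma\beta>0$. For every $n\ge2$ and $\alpha<1/2$, there is a single valid test that has strictly more power than the likelihood CRT for every law of $\bZ$.
\end{corollary}

Corollary 1 of \cite{KR} states that the likelihood CRT is uniformly most powerful among conditionally valid tests as the law of $\bZ$ varies. Among all valid tests, it is here uniformly dominated. Any such gain has a cost at other alternatives, however.

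\begin{proposition}\label{prop:biased}
Suppose a valid test has more power against $\alt$ than the likelihood CRT. Then there is an MX alternative at which its power is below both $\alpha$ and the power of that CRT. In particular, no unbiased test beats the likelihood CRT at $\alt$.
\end{proposition}

\subsection{Comparison to existing results}

That conditioning can cost power is an old observation, made by Barnard \cite{Barnard} for $2\times2$ tables and by Cox \cite{Cox} for ancillary statistics. Theorem~\ref{thm:criterion}(a) is an instance of the duality between tests and least favorable distributions \cite{LS,KW}. Corollary~\ref{cor:gaussian} resembles Lehmann and Stein's result \cite{LS} that the one-sided $t$-test is not most powerful when $\alpha<1/2$. Proposition~\ref{prop:biased} is the classical completeness argument \cite[Chapter 4]{TSH}, included to interpret the other results. What is new is the criterion \eqref{eq:mixture} and its consequences.

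Gr\"unwald, Henzi and Lardy \cite{GHL} showed that $\ell$ is the log-optimal e-value for the full MX null. For their criterion, conditioning costs nothing. Theorem~\ref{thm:all-levels} shows that the same is true of power only in a special case.

\section{How much power can be lost?}\label{sec:price}

We now prove \eqref{eq:main} and its sharpness, and then bound the price in terms of sample size. Proofs not given here are in Appendix~\ref{app:price}.

\subsection{A universal bound}

Let $b_n\equiv\max_{t\in[0,1]}nt(1-t)^{n-1}=(1-1/n)^{n-1}$. This equals $1/2$ at $n=2$ and decreases to $1/e$.

\begin{theorem}\label{thm:quarter}
For every $n\ge2$ and $\alpha\in(0,1)$,
\[
b_n(1-b_n)-3\alpha\ \le\ \sup_{f^*,\alt}\Delta_n\ \le\ \frac14 .
\]
In particular, the supremum of $\Delta_n$ over all problems is exactly $1/4$. For each $n\ge2$, the loss exceeds $0.23$ in some problems.
\end{theorem}

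The lower bound comes from the following example.

\begin{example}\label{ex:main}
Let $\bX$ be uniform on $\{1,\dots,m\}$ and independent of $\bZ\sim\mathrm{Ber}(p)$, and let $\bY=\bX\bZ$. With $N\equiv\#\{i:Z_i=1\}$, we have $R_W(u)=\min(1,um^N)$. Let $\phi^\circ$ reject when $N\ge1$ and $X_i=Y_i$ for all $i$ with $Z_i=1$. Its level function is $0$ if $N=0$, and at most $m^{-N}$ otherwise. Under any null $N$ is binomial, so the size of $\phi^\circ$ is at most $b_n/m+1/m^2$. Its power is $\PP[N\ge1]$.

For $n=2$, $p=1/2$ and $m=12$, the test $\phi^\circ$ is valid at level $0.05$ and has power $0.75$. The likelihood CRT at that level has power $0.5625$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
Let $\psi$ be valid and put $t=\psi(w)/\alpha$. If $t\le1$, then $R_w(\psi(w))\le R_w(\alpha)$. If $t>1$, concavity gives $R_w(\alpha)\ge R_w(\psi(w))/t$, so
\[
R_w(\psi(w))-R_w(\alpha)\le1-1/t\le t/4 .
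\]
Taking $Q=\nu$ in \eqref{eq:valid} gives $\E[\psi(W)/\alpha]\le1$. The upper bound now follows from \eqref{eq:primal}.

For the lower bound, take $p=1/n$ and $m=\lceil b_n/\alpha\rceil+3$ in Example~\ref{ex:main}. Then $1/m\le\alpha/b_n<3\alpha$ and $b_n+3\alpha\le\alpha m\le b_n+4\alpha$. Hence $(b_n+1/m)/m\le\alpha$, and $\phi^\circ$ is valid. Comparing the two tests on $\{N=0\}$, $\{N=1\}$ and $\{N\ge2\}$ gives
\[
\Delta_n\ge-\alpha+(1-b_n-4\alpha)\PP[N=1]\ge b_n(1-b_n)-3\alpha,
\]
because $\PP[N=1]=b_n\le1/2$.
\end{proof}

\subsection{Weakly informative observations}

In Example~\ref{ex:main} one observation carries most of the evidence. To measure this, define
\[
H^2(\bw)\equiv\int\big(\sqrt{\ell(\bx,\bw)}-1\big)^2K_{\bw}(d\bx)\in[0,2],\qquad\eta^2\equiv\E\max_{i\le n}H^2(W_i).
\]

\begin{theorem}\label{thm:hellinger}
\textnormal{(a)} For every $n$, $\alpha$, $f^*$ and $\alt$, we have $\Delta_n\le35\,\eta\sqrt{2+\log(1/\alpha)}$.

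\noindent\textnormal{(b)} There is an absolute constant $c_0>0$ with the following property. For all $\alpha\in(0,1/2]$ and $\eta_0\in(0,1]$, there are $n$, $f^*$ and $\alt$ with $\eta\le\eta_0$ and
\[
\Delta_n\ge c_0\min\big\{1,\ \eta_0\sqrt{\log(1/\alpha)}\big\}.
\]
\end{theorem}

Part (a) involves the largest contribution to the evidence, and not the total. The proof shows that the squared influences of all $n$ observations on $F_W(c)$ sum to at most a multiple of the largest $H^2(W_i)$. Convexity in $c$ then handles the data-dependent critical value without an extra logarithmic factor. Both upper bounds in \eqref{eq:main} use \eqref{eq:valid} only at $Q=\nu$, so they also hold against a competitor who knows the law of $(\bY,\bZ)$.

\begin{corollary}\label{cor:asymptotic}
Fix $\alpha$, and let $f^*$, $\alt$ and all dimensions vary with $n$. If
\begin{equation}\label{eq:infinitesimal}
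n\,\PP[\log\ell(\bX,\bW)>\delta]\to0\qquad\text{for every }\delta>0,
\end{equation}
then $\Delta_n\to0$. Condition \eqref{eq:infinitesimal} holds for the alternatives
\[
\bY\mid\bX,\bZ\sim N\big(\bX^Th_n/\sqrt n+g_n(\bZ),\sigma^2\big),
\]
with arbitrary $g_n$ and fixed $\sigma>0$, whenever $\|h_n\|$ and $\E\|\bX-\E[\bX\mid\bZ]\|^4$ are bounded.
\end{corollary}

\subsection{The price in sample size}

Outside the regime of Theorem~\ref{thm:hellinger}, the loss can still be recovered with a bounded multiple of the data.

\begin{proposition}\label{prop:samples}
Let $\gamma\in(0,1)$, $a=\log(1/\alpha)$, $b=\log(1/\gamma)$ and $\omega=ab/(a+b)$, and suppose $\omega>\log2$. If $\Pi^*_n\ge1-\gamma$, then $\Pcrt_{n'}\ge1-\gamma$ for all $n'\ge2n\omega/(\omega-\log2)$. In particular, $n'=6n$ suffices whenever $\alpha\le0.05$ and $\gamma\le0.2$.
\end{proposition}

\subsection{Comparison to existing results}

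\paragraph{Model-X literature.}
Limiting power formulas for the CRT appear in \cite{KR,WJ}. Niu et al.\ \cite{NCDK} proved that the generalized covariance measure test is asymptotically optimal against local generalized partially linear alternatives, and that it is asymptotically equivalent to the distilled CRT. The last assertion of Corollary~\ref{cor:asymptotic} overlaps with their result. They treat tests with estimated regression functions, whereas we assume, as does Theorem~1 of \cite{KR}, that the alternative is known. In return, \eqref{eq:main} is nonasymptotic and needs no smoothness, moments or limiting experiment.

\paragraph{Conformal prediction and information theory.}
Vovk \cite{Vovk1,Vovk2} studies the analogous gap between predictors valid under i.i.d.\ sampling and predictors valid under exchangeability. He shows that the former can improve on conformal predictors, but only to a limited extent. Example~\ref{ex:main} exploits the same feature of i.i.d.\ sampling: the chance of seeing exactly one exceptional observation is bounded away from one. Proposition~\ref{prop:samples} combines Chernoff's bound with the tilted marginal behind Sibson's mutual information. Tomamichel and Hayashi \cite{TH} used that quantity to compute error exponents for related composite hypotheses. The choice of exponent in our proof is in the spirit of \cite{PJL}.

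\section{Discussion}

The likelihood CRT is generally not most powerful among valid tests. Its loss is nevertheless at most $1/4$, and is negligible when no observation is individually informative. The tests that beat it are biased, so these results support conditional calibration in practice.

Two quantitative questions remain open. First, for fixed $n\ge3$ we locate the worst-case loss over all levels only between $b_n(1-b_n)$ and $1/4$. Second, we do not claim that Proposition~\ref{prop:samples} is sharp, and it does not cover low power. In Example~\ref{ex:main}, with $m$ as in the proof of Theorem~\ref{thm:quarter}, let $p\to0$ and $\alpha/p\to0$. Then $\phi^\circ$ has power $(1+o(1))np$, while the CRT on $n'$ observations has power $(1+o(1))n'b_np$. A sample size factor that works for all problems must therefore be at least $e$. We do not know whether $\Pcrt_{\lceil en\rceil}\ge\Pi^*_n$ always holds.

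\appendix

\section{Proofs for Section~\ref{sec:when}}\label{app:when}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(a) Let $\Psi=\{\psi\in L^2(\nu^n):0\le\psi\le1\}$, which is convex and weakly compact. The functional $J(\psi)=\E R_W(\psi(W))$ is concave and norm continuous on $\Psi$, hence weakly upper semicontinuous. Let $\Psi_0$ be the weakly closed set of $\psi\in\Psi$ with $\E[M(\alpha-\psi)]\ge0$ for all $M\in\mathcal M$. Every valid $\psi$ belongs to $\Psi_0$. By Lemma~\ref{lem:lifting}, every element of $\Psi_0$ has a valid version. Thus $\Pi^*_n=\max_{\Psi_0}J$, and the maximum is attained.

The function $J(\psi)+\E[M(\alpha-\psi)]$ is concave and upper semicontinuous in $\psi$ on a compact convex set. It is affine and $L^2$-continuous in $M$ on a convex set. Sion's minimax theorem \cite{Sion} allows the supremum and infimum to be exchanged under these conditions, so
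\[
\Pi^*_n=\sup_{\psi\in\Psi}\inf_{M\in\mathcal M}\{J(\psi)+\E[M(\alpha-\psi)]\}=\inf_{M\in\mathcal M}\sup_{\psi\in\Psi}\{J(\psi)+\E[M(\alpha-\psi)]\}.
\]
By \eqref{eq:conjugate}, the inner supremum on the right equals $\E F_W(M(W))$. It is attained at $\psi(w)=P^0_w(L>M(w))$.

(b) Suppose \eqref{eq:mixture} holds and $\psi$ is valid. By \eqref{eq:conjugate}, $R_w(u)\le R_w(\alpha)+c(w)(u-\alpha)$ for all $u$. Hence
\[
J(\psi)\le\Pcrt_n+\int\Big(\int\psi\,dQ^n-\alpha\Big)\pi(dQ)\le\Pcrt_n .
\]

Conversely, suppose $\Delta_n=0$. By (a), there are $M_k\in\mathcal M$ such that the nonnegative functions $e_k(w)\equiv F_w(M_k(w))-R_w(\alpha)$ tend to zero in $L^1(\nu^n)$. Along a subsequence they also tend to zero almost everywhere. Let $c_k(w)$ be the point of $C_w(\alpha)$ nearest to $M_k(w)$.

Since $F_w$ is continuous and $F_w(c)\ge\alpha c$, we have $M_k-c_k\to0$ almost everywhere. We also have $|M_k-c_k|\le(1+e_k)/\alpha$, so this convergence holds in $L^1$. The $c_k$ are bounded by $1/\alpha$, so a further subsequence converges weakly in $L^2$ to some $c$. The measurable selections of $C_w(\alpha)$ form a closed convex set, so $c(w)\in C_w(\alpha)$ almost everywhere. It follows that
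\[
\int hM_k\,d\nu^n\to\int hc\,d\nu^n\qquad\text{for every bounded measurable }h .
\]

Now $M_k\nu^n=\int Q^n\pi_k(dQ)$ for finitely supported measures $\pi_k$ of bounded total mass. Regard the $\pi_k$ as measures on the compact metrizable space of laws on the one-point compactification $\overline{\mathcal W}$, and let $\pi$ be a weak limit point. For continuous $h$ on $\overline{\mathcal W}^n$, the map $Q\mapsto\int h\,dQ^n$ is continuous. Hence \eqref{eq:mixture} holds on $\overline{\mathcal W}^n$. Its left side is carried by $\mathcal W^n$, so $\pi$-almost every $Q$ is carried by $\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-levels}]
Let $\lambda_{\bw}$ be the law of $\ell(\cdot,\bw)$ under $K_{\bw}$. Under $\alt$, the law of $\ell$ given $\bW=\bw$ is $t\,\lambda_{\bw}(dt)$, and each of these two laws determines the other. So $\ell(\bX,\bW)$ is independent of $\bW$ if and only if $\lambda_{\bw}$ is the same for $\nu$-almost all $\bw$. In that case $C_w(\alpha)$ is almost everywhere constant, and \eqref{eq:mixture} holds with $\pi$ a multiple of $\delta_\nu$.

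Now suppose $\Delta_n=0$ for almost every $\alpha$. Let $c_w(\alpha)=\min C_w(\alpha)$. This is the upper quantile function of $L$ under $P^0_w$, so
\begin{equation}\label{eq:quantile}
\int_0^1c_w(\alpha)^s\,d\alpha=\E^0_wL^s\qquad(0<s\le1).
\end{equation}
For each $w$, the set $C_w(\alpha)$ is a single point for all but countably many $\alpha$. By Fubini's theorem and Theorem~\ref{thm:criterion}(b), for almost every $\alpha$ there is a measure $\pi_\alpha$ with $c_w(\alpha)\nu^n(dw)=\int Q^n(dw)\pi_\alpha(dQ)$.

For a Borel set $A$, put $h=\one_A-\nu(A)$. For almost every $\alpha$,
\[
\E[c_W(\alpha)h(W_1)h(W_2)]=\int(Q(A)-\nu(A))^2\,\pi_\alpha(dQ)\ge0 .
\]
By \eqref{eq:quantile} with $s=1$, the left side integrates over $\alpha$ to $\E[h(W_1)h(W_2)]=0$. It therefore vanishes for almost every $\alpha$. Letting $A$ range over a countable generating algebra, we find that $\pi_\alpha$ is a multiple of $\delta_\nu$ for almost every $\alpha$. Thus $c_w(\alpha)$ agrees almost everywhere with a function of $\alpha$ alone.

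Put $\rho_s(\bw)=\int t^s\lambda_{\bw}(dt)\in(0,1]$. By \eqref{eq:quantile}, $\prod_i\rho_s(W_i)$ is almost surely constant. Its factors are independent and positive, so $\rho_s(\bW)$ is almost surely constant. This holds simultaneously for all rational $s\in(0,1)$. These values determine $\lambda_{\bw}$, by continuity in $s$ and uniqueness of the Mellin transform. Hence $\lambda_{\bw}$ is almost everywhere constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaussian}]
Put $s^2=\beta^T\Sigma\beta$ and $\theta=\sigma^2/s^2$, and define
\[
\xi_i=\beta^T(X_i-\mu(Z_i))/s,\qquad V_i=\big(Y_i-g(Z_i)-\beta^T\mu(Z_i)\big)/s .
\]
Under $P^0_w$ we have $\xi\sim N(0,I_n)$. Under $\alt$ we have $V\sim N(0,(1+\theta)I_n)$, whatever the law of $\bZ$. Also,
\[
L\propto\exp\Big(-\frac{\|V-\xi\|^2}{2\theta}+\frac{\|V\|^2}{2(1+\theta)}\Big).
\]
So $R_w$ depends on $w$ only through $v$. Suppose $\Delta_n>0$ when $\bZ$ is a point mass. The improving level function is then a function of $v$ that is valid for all i.i.d.\ laws of the $V_i$. It is therefore valid in the original problem, and gives the same gain for every law of $\bZ$. It remains to show that $\Delta_n>0$ for one law of $\bZ$, which we take to be a point mass.

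Let $q(t)$ be the $\alpha$-quantile of the noncentral $\chi^2_n$ law with noncentrality $t$. It is continuous in $t$. The critical value is unique and corresponds to $\|v-\xi\|^2=q(\|v\|^2)$. In the coordinates $v$, the measure $c\,\nu^n$ has Lebesgue density proportional to $f(\|v\|^2)$, where $f=\exp(-q/(2\theta))$.

If $\Delta_n=0$, this measure, call it $\mathfrak m$, has the form \eqref{eq:mixture}. For intervals $I$, $I'$ and $I_0$, the Cauchy--Schwarz inequality gives
\[
\mathfrak m(I\times I'\times I_0^{n-2})^2\le\mathfrak m(I\times I\times I_0^{n-2})\,\mathfrak m(I'\times I'\times I_0^{n-2}).
\]
Shrinking the intervals to $\sqrt t$, $\sqrt{t'}$ and $0$ yields $f(t+t')^2\le f(2t)f(2t')$. Hence $q$ is concave on $[0,\infty)$.

On the other hand, $q(t)$ is the $\alpha$-quantile of $t+2\sqrt t\,\xi_1+\|\xi\|^2$, so
\[
\frac{q(t)-t}{2\sqrt t}\to\Phi^{-1}(\alpha)<0\qquad\text{as }t\to\infty .
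\]
Thus $q(t)-t$ is concave and tends to $-\infty$ at rate $\sqrt t$. This is impossible, since a concave function tending to $-\infty$ does so at least linearly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:biased}]
Let $\psi$ be the level function of the test, and suppose that $\int\psi\,dQ^n=\alpha$ for all $Q$. Fix $w$. The homogeneous polynomial $\int(\psi-\alpha)\,d(\sum_it_i\delta_{w_i})^n$ then vanishes identically. Its coefficient of $t_1\cdots t_n$ shows that $\psi$ averages to $\alpha$ over the permutations of $w$. Since $R_w$ is concave and symmetric in $w$, the power is at most $\Pcrt_n$, a contradiction.

So the test rejects with probability less than $\alpha$ under some null $\mathcal L_0$, while the CRT rejects with probability exactly $\alpha$. The law $(1-\epsilon)\mathcal L_0+\epsilon\alt$ obeys the MX assumption. It violates conditional independence for $\epsilon>0$, because $\alt$ does. Rejection probabilities are continuous in $\epsilon$, so any small $\epsilon>0$ gives the required alternative.
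\end{proof}

\subsection{A technical lemma}

\begin{lemma}\label{lem:lifting}
Let $\psi:\mathcal W^n\to[0,1]$ satisfy \eqref{eq:valid} for every $Q$ with a bounded density with respect to $\nu$. Then $\psi$ agrees $\nu^n$-almost everywhere with a valid function.
\end{lemma}

\begin{proof}
Take nested finite partitions $\mathcal A_k$ of $\mathcal W$ that generate the Borel sets. On each product of cells of $\mathcal A_k$, let $\psi_k$ be the $\nu^n$-average of $\psi$, or $0$ if that product is $\nu^n$-null. For any law $Q$, put
\[
q_k=\sum_{A\in\mathcal A_k:\,\nu(A)>0}\frac{Q(A)}{\nu(A)}\one_A .
\]
This is a bounded nonnegative function with $\int q_k\,d\nu\le1$. Therefore
\[
\int\psi_k\,dQ^n=\int\psi(w)\prod_iq_k(w_i)\,\nu^n(dw)\le\alpha .
\]
By Fatou's lemma, $\liminf_k\psi_k$ is valid. By martingale convergence, it equals $\psi$ almost everywhere.
\end{proof}

\section{Proofs for Section~\ref{sec:price}}\label{app:price}

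\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:hellinger}(a)]
Let $\psi$ be valid and $c\ge0$. By \eqref{eq:conjugate} and $\E\psi(W)\le\alpha$, we have $\E R_W(\psi(W))\le\E F_W(c)$. With $I=[0,1/\alpha]$, it follows that
\[
\Delta_n\le\min_{c\in I}\E F_W(c)-\E\min_{c\in I}F_W(c).
\]
Put $\Lambda=2+\log(1/\alpha)$. By Lemmas~\ref{lem:convex} and~\ref{lem:variance}, the right side is at most $20\eta(1+\sqrt\Lambda)$. Since $\Lambda\ge2$, this is at most $35\eta\sqrt\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hellinger}(b)]
Let $a=\log(1/\alpha)\ge\log2$, and let $D\ge2$ be an absolute constant to be chosen below. Put
\[
n=\big\lceil D\max(a/\eta_0^2,\,a^2)\big\rceil,\qquad s=\frac{2a}{n+\sqrt n},\qquad\tau=\frac{s\sqrt n}2=\frac a{\sqrt n+1}.
\]
Then $n\ge D\log2$, $s\le\eta_0^2$, and
\begin{equation}\label{eq:tau}
(8D)^{-1/2}\min(1,\eta_0\sqrt a)\le\tau\le D^{-1/2}.
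\end{equation}

\emph{The alternative.} Let $\bX\sim\mathrm{Unif}[0,1)$, $\bZ\sim\mathrm{Ber}(1/2)$ and $\bm\epsilon\sim\mathrm{Unif}[0,e^{-s}]$ be independent. Set $\bY=\bZ\cdot((\bX+\bm\epsilon)\bmod1)$. If $\bZ=0$, then $\ell=1$. If $\bZ=1$, then $\ell$ is $e^s$ times the indicator of an arc of length $e^{-s}$. Hence $H^2\le2(1-e^{-s/2})\le s$, and so $\eta\le\eta_0$.

Let $N=\#\{i:Z_i=1\}$ and $U_n=(2N-n)/\sqrt n$. Since $a=sn/2+\tau$,
\[
R_W(u)=\min(1,ue^{sN})=\min\big(1,(u/\alpha)e^{\tau(U_n-1)}\big).
\]

\emph{The level function.} Let $\kappa_n$ be the maximum over $t\in[0,1]$ of the probability that $|U_n|\le1/2$ when $N\sim\mathrm{Bin}(n,t)$. Define
\[
d_n(x)=\tfrac12\big(\one\{|x|\le1/2\}-\kappa_n\big),\qquad\psi=\alpha\big(1+\tau d_n(U_n)\big)\in[0,1].
\]
Since $N$ is binomial under every null, $\psi$ is valid. Hence
\[
\Delta_n\ge\Gamma(n,\tau)\equiv\E\Big[\min\big(1,(1+\tau d_n(U_n))e^{\tau(U_n-1)}\big)-\min\big(1,e^{\tau(U_n-1)}\big)\Big].
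\]
The quantity $\Gamma$ depends only on $n$ and $\tau$.

\emph{The gain.} We claim that $\kappa_n\to\kappa\equiv2\Phi(1/2)-1$. Indeed, if $\sqrt n(2t_n-1)\to x\in\R$, then $U_n$ converges in law to $N(x,1)$, and $x=0$ maximizes the limiting probability. If $\sqrt n|2t_n-1|\to\infty$, the probability tends to zero by Chebyshev's inequality.

Let $U\sim N(0,1)$ and $d(x)=\frac12(\one\{|x|\le1/2\}-\kappa)$. After division by $\tau$, the integrand of $\Gamma$ is bounded by $1$. It converges locally uniformly as a function of $(U_n,d_n(U_n))$ when $\tau\to0$. By the central limit theorem, as $n\to\infty$ and $\tau\to0$ in any manner,
\[
\Gamma(n,\tau)/\tau\to\E\big[\min(0,U-1+d(U))-\min(0,U-1)\big].
\]
On $\{|U|\le1/2\}$, which has probability $\kappa$, the last integrand equals $(1-\kappa)/2$. Elsewhere it is at least $-\kappa/2$, and it vanishes for $U\ge1+\kappa/2$. The limit is therefore at least $\frac\kappa2(1-\Phi(1+\kappa/2))>0$.

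Consequently, there are absolute constants $n_1$, $\tau_1>0$ and $c_1>0$ such that $\Gamma(n,\tau)\ge c_1\tau$ whenever $n\ge n_1$ and $\tau\le\tau_1$. Choose $D$ so that $D\log2\ge n_1$ and $D^{-1/2}\le\tau_1$. The result follows from \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
For any $\delta>0$,
\[
H^2(\bW)=2\,\E[1-\ell^{-1/2}\mid\bW]\le\delta+2\,\PP[\log\ell>\delta\mid\bW].
\]
Hence $\eta^2\le\delta+2n\PP[\log\ell>\delta]$. So \eqref{eq:infinitesimal} gives $\eta\to0$, and Theorem~\ref{thm:hellinger}(a) applies.

In the partially linear model, let $\bm\epsilon$ be the noise and put $\bm\xi=(\bX-\E[\bX\mid\bZ])^Th_n/\sqrt n$. Applying Jensen's inequality to the denominator of $\ell$ gives
\[
2\sigma^2\log\ell\le\bm\xi^2+2\bm\xi\bm\epsilon+\E[\bm\xi^2\mid\bZ].
\]
Since $\E\bm\xi^4=O(n^{-2})$, Markov's inequality shows that each of the three terms exceeds any fixed positive number with probability $O(n^{-2})$.
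\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:samples}]
Let $\lambda=a/(a+b)$, so that $\alpha^{1-\lambda}=\gamma^\lambda=e^{-\omega}$. Put
\[
\rho(\bw)=\int\ell(\bx,\bw)^\lambda K_{\bw}(d\bx),\qquad r=\Big(\int\rho^{1/\lambda}d\nu\Big)^\lambda\le1 .
\]
Consider the null whose marginal $Q$ has $\nu$-density $q=(\rho/r)^{1/\lambda}$. The likelihood ratio of $\alt$ to this null is $\ell/q$. Its $\lambda$th moment under this null is $\int q^{1-\lambda}\rho\,d\nu=r$.

Let $\phi$ be a valid test on $n$ observations with power at least $1-\gamma$. Split the $\lambda$th moment of the full likelihood ratio using $1=\phi+(1-\phi)$, and apply H\"older's inequality to each part. This gives
\[
r^n\le\alpha^{1-\lambda}+\gamma^\lambda=2e^{-\omega}.
\]

Now take $w\in\mathcal W^{n'}$, and put $\varrho=\prod_i\rho(w_i)$ and $c=(\varrho/\alpha)^{1/\lambda}$. Markov's inequality gives $P^0_w(L>c)\le\alpha$. Therefore
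\[
1-R_w(\alpha)\le\E^0_w[L\one\{L\le c\}]\le c^{1-\lambda}\varrho=\varrho^{1/\lambda}e^{\omega/\lambda}.
\]
Averaging over $w$, we obtain
\[
(1-\Pcrt_{n'})^\lambda\le r^{n'}e^\omega\le\exp\big(\omega-(n'/n)(\omega-\log2)\big)\le e^{-\omega}=\gamma^\lambda .
\]
For $\alpha\le0.05$ and $\gamma\le0.2$ we have $\omega>1.04$, and hence $2\omega/(\omega-\log2)<6$.
\end{proof}

\subsection{Technical lemmas}

\begin{lemma}\label{lem:convex}
Let $F$ be a bounded random continuous convex function on a compact interval $I$, with $\Var F(c)\le\varsigma^2$ for all $c\in I$. Then $\min_I\E F-\E\min_IF\le20\varsigma$.
\end{lemma}

\begin{proof}
The function $m=\E F$ is convex and continuous. After subtracting a constant, we may assume that $\min m=m(c_*)=0$. Fix $\delta>0$, write $\{m\le2\delta\}=[c_1,c_2]$, and let $\bar c$ be the midpoint of this interval. By Chebyshev's inequality, with probability at least $1-4\varsigma^2/\delta^2$ we have $|F-m|<\delta$ at each of $c_*,c_1,c_2,\bar c$. We work on this event.

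For $c\in[c_1,c_2]$, convexity gives
\[
F(c)\ge2F(\bar c)-F(2\bar c-c)\ge2F(\bar c)-\max\{F(c_1),F(c_2)\}\ge-5\delta .
\]
If $c_2$ is not the right endpoint of $I$, then $m(c_2)=2\delta$, so $F(c_2)>\delta>F(c_*)$. Convexity then gives $F>0$ to the right of $c_2$. The same argument applies to the left of $c_1$.

Hence $\PP[\min_IF<-5\delta]\le4\varsigma^2/\delta^2$, and
\[
-\E\min_IF\le5\int_0^\infty\min(1,4\varsigma^2/\delta^2)\,d\delta=20\varsigma .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:variance}
Let $\Lambda=2+\log(1/\alpha)$. For every $c\in[0,1/\alpha]$, we have $\Var F_W(c)\le\eta^2(1+\sqrt\Lambda)^2$.
\end{lemma}

\begin{proof}
Fix $w$. Write $H_i=H(w_i)$, $H_*=\max_iH_i$, $r_i=\sqrt{\ell(X_i,w_i)}$ and $L_i=\prod_{j\ne i}r_j^2$. Set
\[
B=\E^0_w\min(L,c),\qquad B_i=\E^0_w\min(L_i,c).
\]
Then $F_w(c)=\alpha c+1-B$, and $B_i$ does not depend on $w_i$. Jensen's inequality gives $B_i\ge B$.

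The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\Var B\le\sum_i\E(B-B_i)^2$ whenever $B$ is a square-integrable function of independent variables and $B_i$ is a square-integrable function of all but the $i$th. It therefore suffices to prove that, for every $w$,
\begin{equation}\label{eq:influence}
\Big(\sum_i(B_i-B)^2\Big)^{1/2}\le H_*(1+\sqrt\Lambda).
\end{equation}

\emph{A pointwise inequality.} For $A,r\ge0$ and $b=\min(A,c)$, we claim that
\begin{equation}\label{eq:pointwise}
b-\min(Ar^2,c)\le2r(1-r)A\,\one\{Ar^2\le c\}+(1-r)^2b .
\end{equation}
If $Ar^2>c$, the left side is nonpositive and the right side is nonnegative. If $Ar^2\le c$, the right side minus the left side equals $(A-b)r(2-r)$. This is nonnegative, because $A>b$ forces $A>c$ and hence $r<1$.

\emph{The influence of one observation.} Apply \eqref{eq:pointwise} with $A=L_i$ and $r=r_i$, and take expectations under $P^0_w$. Let $\chi_i=P^1_w(L\le c\mid X_i)$, defined for every value of $X_i$ by integrating out the other coordinates. Then
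\[
B_i-B\le2\,\E^0_w[r_i(1-r_i)\chi_i]+H_i^2B_i .
\]
Let $p=P^1_w(L\le c)$. Since $\E^0_w[r_i(1-r_i)]=-H_i^2/2\le0$, the bound remains true with $\chi_i-p$ in place of $\chi_i$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:increment}
0\le B_i-B\le2H_i\sqrt{v_i}+H_i^2B_i,\qquad v_i\equiv\E^0_w[r_i^2(\chi_i-p)^2]=\E^1_w(\chi_i-p)^2 .
\end{equation}

\emph{Summing the influences.} The $X_i$ are independent under $P^1_w$. So the variables $\chi_i-p$ are the projections of $\one\{L\le c\}-p$ onto mutually orthogonal subspaces. By Bessel's inequality, $\sum_iv_i\le p(1-p)\le1/4$. The first terms in \eqref{eq:increment} thus have Euclidean norm at most $H_*$.

For the second terms, let $S=\sum_iH_i^2$. We have $B_i\le1$. Using $\min(L_i,c)\le\sqrt{cL_i}$, $H_i^2\le2$ and $c\le1/\alpha$, we also have
\[
B_i^2\le c\prod_{j\ne i}(1-H_j^2/2)^2\le c\,e^{2-S}\le e^{\Lambda-S}.
\]
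Since $\Lambda\ge1$, it follows that
\[
\sum_iH_i^4B_i^2\le H_*^2\,S\min(1,e^{\Lambda-S})\le H_*^2\Lambda .
\]
The triangle inequality gives \eqref{eq:influence}. Squaring and averaging over $W$ proves the lemma.
\end{proof}

\end{document}
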